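# Stability of Cubic Autocatalysis Fronts up to the Long-Wave Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear stability of the planar front of the reaction $A+2B\to3B$ is analysed for diffusion ratios $1\le\delta=D_A/D_B\le5/2$. The front is proved to be spectrally stable at every transverse wavenumber if and only if the second-order coefficient $\nu$ of the Kuramoto–Sivashinsky equation is nonnegative. Neither an oscillatory nor a finite-wavenumber instability can therefore precede the long-wave one. The front is stable for $1\le\delta\le2.293$ and unstable for $2.309\le\delta\le5/2$. The fourth-order coefficient $\kappa$ is shown to be positive at threshold. The proof uses no numerical solution and no small parameter.

## I. Introduction

A reaction front can lose its planar shape when the reactant diffuses faster than the product that drives the reaction. The effect is familiar in flames [1], and it has been observed in the iodate–arsenous acid reaction [2]. Cubic autocatalysis is a standard isothermal model for it [3].

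Malevanets, Careta and Kapral [4] reduced this model to the Kuramoto–Sivashinsky equation. They computed the ratio at which $\nu$ changes sign and obtained $\delta_c=2.300$. Their reduction assumes that the one-dimensional front is stable, and it concerns only long waves. To identify the zero of $\nu$ with the stability threshold, one must exclude every other growing mode, real or complex. To obtain a well-posed amplitude equation, one also needs $\kappa>0$, which Ref. [4] estimated from the equal-diffusion eigenfunctions.

Later numerical work supports both properties [5–7]. The published rigorous results known to us concern other regimes. Li and Wu [8] treat one-dimensional stability for $\delta$ near 1. Focant and Gallay [9] treat predominantly quadratic kinetics, also with $\delta$ near 1. Transverse instability has been established for flames of large activation energy [10] and for step-function kinetics [11].

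In this article we prove both properties for the cubic model itself. The obstacle is that the linearization is neither self-adjoint nor order preserving. We remove it by taking as the unknown the local displacement of the reactant flux. The resulting quadratic form, rotated by a frequency-dependent angle, is positive on the whole imaginary axis whenever $\nu\ge0$.

Several ingredients are classical: division by a positive solution, projection on the adjoint null vector [12], and rotation of the numerical range [13]. The new elements are the choice of variables and the estimates, which remain valid at $\nu=0$.

## II. Planar Fronts and Their Linearization

Let $c$ be the front speed. We measure lengths in units of $D_B/c$ and times in units of $D_B/c^2$. In the moving frame the concentrations obey
$$
\partial_ta=\delta\Delta a+\partial_xa-R,\qquad \partial_tb=\Delta b+\partial_xb+R,\qquad R=\Lambda ab^2, \tag{1}
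$$
with $\Lambda=D_B/c^2$.

A planar front is a positive stationary solution joining $(a,b)=(0,1)$ at $x=-\infty$ to $(1,0)$ at $x=+\infty$. We call it *pushed* if $b$ decays exponentially. Fronts exist at large speeds and not at small ones [14,15]. The slowest front is pushed, since an orbit reaching $(1,0)$ along the centre direction would survive a small decrease of $c$. Our results hold for every pushed front, so uniqueness is not needed.

Writing the perturbed fields as $a-ue^{\lambda t+iky}$ and $b+ve^{\lambda t+iky}$ gives
$$
\lambda u=\delta(u''-k^2u)+u'+f,\qquad \lambda v=v''-k^2v+v'+f,\qquad f=2\Lambda abv-\Lambda b^2u. \tag{2}
$$
We denote the operator on the right, acting in $L^2(\mathbb R)^2$, by $L_k$. The translation mode $(a',-b')$ continues to a branch
$$
\lambda(k)=-\nu k^2-\kappa k^4+O(k^6),
$$
which is constructed in Sec. IV and defines $\nu$ and $\kappa$.

**Theorem.** *Consider a pushed front with $1\le\delta\le5/2$.*

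1. *If $\nu\ge0$, the spectrum of $L_k$ lies in $\operatorname{Re}\lambda<0$ for every $k\ne0$, and that of $L_0$ lies in $\operatorname{Re}\lambda\le0$. If $\nu<0$, then $L_k$ has a positive eigenvalue for all small $k\neq0$.*
2. *One has $\nu>0$ for $\delta\le2.293$ and $\nu<0$ for $\delta\ge2.309$.*
3. *If $\nu=0$, then $\kappa>1/2$.*

We first record the properties of the profile that enter the proof. Set
$$
\gamma=1-1/\delta,\qquad p=a'/a,\qquad h=-b'/b,\qquad z=1-h,
$$
and define $Z$, $F$ and $E$ by
$$
h'=hZ,\qquad Z=z(1-F),\qquad p=Z+hE.
$$
Then $R=bhz(2-F)$. The Appendix shows that $h$ increases from 0 to 1 and that
$$
0\le E\le\gamma/5,\qquad 0\le F\le\gamma/5,\qquad F'=(2-F)h(F-E). \tag{3}
$$

Next put
$$
e=hE-zF,\qquad S=p+h-\gamma=1/\delta+e,\qquad \Omega=1/\delta+2p-2h.
$$
The Appendix also constructs a solution of
$$
w'=(w-S)(w+2h)-hEw \tag{4}
$$
for which $g=S-w$ satisfies
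$$
-\gamma/6\le g\le\gamma/10,\qquad g(\pm\infty)=0. \tag{5}
$$
In particular, $0<w\le1-19\gamma/30$.

Define a probability density $\rho$ by $\rho'=(\Omega-w)\rho$. With $n=\rho/(2-F)$ and $\hat g=g/(2-F)$, Eqs. (3) and (4) give
$$
(\rho w)'=\rho\,[z(2-F)w-2Sh],\qquad n'=\rho\,(z-h+\hat g),\qquad (nF)'=\rho\,(\hat gF-e). \tag{6}
$$
The density behaves as $e^{-2x+o(x)}$ at $+\infty$. At $-\infty$ it behaves as $e^{(1+\mu_0)x+o(|x|)}$, where $\mu_0=1-F(-\infty)\ge0.88$ is the decay rate of $a$. We write $\langle\cdot\rangle$ for the average with respect to $\rho$ and $\|\cdot\|$ for the norm of $L^2(\rho)$.

By (3), (5) and (6), $(n/z)'\ge\rho/6$ where $h\le1/2$, and $(n/h)'\le-\rho/6$ where $h\ge1/2$. Integration yields
$$
\min\Big\{\int_{-\infty}^x\rho,\ \int_x^\infty\rho\Big\}\le7\rho(x). \tag{7}
$$
One integration by parts on each of these two half-lines shows that $\rho$ satisfies a Poincaré inequality.

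## III. Analysis of Small Perturbations

### A. Displacement variables

Let $k>0$ and $\operatorname{Re}\lambda\ge0$. Let $\mu_1$ and $\mu_2$ be the roots with positive real part of
$$
\delta\mu_1^2+\mu_1=\lambda+\delta k^2,\qquad \mu_2^2+\mu_2=\lambda+k^2,
$$
and set $d=\mu_1-\mu_2$. System (2) factors as
$$
(\mu_1-\partial)(\delta\partial+1+\delta\mu_1)u=f=(\mu_2-\partial)(\partial+1+\mu_2)v.
$$
We introduce $\xi$, $q$ and $m$ through
$$
j=(\delta\partial+1+\delta\mu_1)u=R\xi,\qquad (\partial+1+\mu_2)^{-1}j=bhq,\qquad (\mu_2-\partial)^{-1}j=bzm.
$$
For the translation mode all three equal 1. Since $(bh)'+bh=R$ and $(bz)'=-R$,
$$
q'+\mu_2q=z(2-F)(\xi-q),\qquad -m'+\mu_2m=h(2-F)(\xi-m). \tag{8}
$$
Because $f=(\mu_2-\partial)j+dj$, partial fractions give
$$
v=bhq+\frac{d\,bV}{1+2\mu_2},\qquad V=hq+zm.
$$

The definition of $f$ reads $f/R=2v/b-u/a$. Apply $\mathcal D=\partial+1/\delta+p+\mu_1$ to this relation. The three terms become
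$$
\begin{aligned}
\mathcal D(u/a)&=\frac{R}{\delta a}\,\xi,\\
\mathcal D(v/b)&=\frac Rb\,\xi+Shq+\tfrac12JV,\\
\mathcal D(f/R)&=-\xi''-\Omega\xi'+\Big[k^2+\frac\lambda\delta+2\mu_1h+\frac{2R}b-\frac R{\delta a}+2Sh\Big]\xi,
\end{aligned}
$$
where
$$
J=\frac{2d\,(1+\mu_1+\mu_2+S)}{1+2\mu_2}.
$$
The eigenvalue problem is thus reduced to
$$
-\xi''-\Omega\xi'+(k^2+\lambda/\delta+2\mu_1h)\xi+2Sh(\xi-q)=JV. \tag{9}
$$

An eigenfunction of $L_k$ gives a nonzero $\xi\in H^1(\rho)$. To see this, note that $u$ and $v$ are bounded and tend to zero at infinity.

- Kato's inequality and comparison with $a$ give $|u|\le2\Lambda a\sup|v|/(\delta k^2)$. Hence $u'$, $f$ and $j$ are $O(R)$ at $-\infty$.
- At $+\infty$ we have $f=O(e^{-x})$, so the Green's function for $v$ gives $v=O(e^{-x})$. Hence $f$ and $j=(\mu_1-\partial)^{-1}f$ are $O(R)$ there as well.

It follows that $\xi$ and $\xi'$ are bounded. If $\xi=0$, then $u=f=v=0$.

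### B. The quadratic form

Multiplying Eqs. (8) by $2n\bar q$ and $2n\bar m$ and using (6), we obtain
$$
\begin{aligned}
\Big\langle\Big(1-\hat g+\frac{2\operatorname{Re}\mu_2}{2-F}\Big)|q|^2\Big\rangle&=2\operatorname{Re}\langle z\bar q\xi\rangle,\\
\Big\langle\Big(1+\hat g+\frac{2\operatorname{Re}\mu_2}{2-F}\Big)|m|^2\Big\rangle&=2\operatorname{Re}\langle h\bar m\xi\rangle .
\end{aligned} \tag{10}
$$
The maps $\xi\mapsto q,m$ are therefore bounded on $L^2(\rho)$, and analytic in $\mu_2$, for $\operatorname{Re}\mu_2>-1/2$.

Let $\eta=\xi-q$, so that $\eta'=\xi'-z(2-F)\eta+\mu_2q$. Multiply (9) by $\rho\bar\phi$ and use the first identity in (6). This gives the weak formulation $\mathfrak a(\xi,\phi)=0$ on $H^1(\rho)$, where
$$
\mathfrak a(\xi,\phi)=\big\langle\bar\phi'(\xi'+w\eta)+\bar\phi\,[\mu_2wq+(k^2+\lambda/\delta+2\mu_1h)\xi-JV]\big\rangle. \tag{11}
$$
The same identity gives
$$
\operatorname{Re}\langle w(\bar\xi'\eta+\mu_2\bar\eta q)\rangle=\langle K|\eta|^2\rangle,\qquad K=Sh+wz(1-F/2)>0. \tag{12}
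$$

The last two identities in (6) yield
$$
\rho\,[1+2\delta h+w-2(\delta-1)(1+S)]=\rho\Phi-(\rho\zeta)', \tag{13}
$$
with
$$
\Phi=1-\delta+\frac3\delta+(\delta-2)(1-2F)\hat g,\qquad \zeta=\frac\delta2+\frac{3(2-\delta)F}{2(2-F)}.
$$
From (3) and (5),
$$
-\gamma/12\le(1-2F)\hat g\le\gamma/20,\qquad 0\le\zeta\le0.52\,\delta. \tag{14}
$$
The bound on $\zeta$ uses $(2-\delta)(\delta-1)\le\delta^2/8$.

We shall see in Sec. IV that $\nu$ has the sign of $\langle\Phi\rangle$. **For the rest of this section we assume $\delta\le7/3$ and $\langle\Phi\rangle\ge0$.** Then $\gamma\le4/7$ and $S\ge1-6\gamma/5\ge\gamma/2\ge-3g$. Thus $S\ge3w/4$, and consequently $K\ge3w/4$.

### C. Estimate of the coupling term

Let $X\ge0$ belong to $H^1(\rho)$, with $\|X\|=1$. For $\Theta\ge1$, let $q_\Theta$ and $m_\Theta$ solve (8) with $\xi=X$ and $\mu_2=\Theta-1$. Put $\vartheta=\min(1,\delta/2)$ and
$$
\mathcal B_\Theta=\langle(1+2\delta h+\vartheta w)X^2\rangle-2(\delta-1)\Theta\,\langle(1+S)X(hq_\Theta+zm_\Theta)\rangle .
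$$
We prove the two bounds
$$
\mathcal B_\Theta\ge-1.04\,\delta\|X'\|-\tfrac1{10},\qquad \mathcal B_1\ge-1.7\,\delta\|X'\|. \tag{15}
$$

**The nonlocal part.** By (10),
$$
\langle(\Theta-\hat g)q_\Theta^2\rangle\le2\langle zXq_\Theta\rangle,\qquad \langle(\Theta+\hat g)m_\Theta^2\rangle\le2\langle hXm_\Theta\rangle.
$$
Add these inequalities with the multiplier $P=1+1/\delta$, and substitute $\Theta q_\Theta=X+\eta_1$ and $\Theta m_\Theta=X+\eta_2$. Since $P|\hat g|\le\gamma/6$ and $P-\gamma/6\ge4/3$, the result is
$$
2\Theta\langle(1+S)X(hq_\Theta+zm_\Theta)\rangle\le2\langle(1+S)X^2\rangle+\mathcal R,
$$
where
$$
\mathcal R=\big\langle2X(c_1\eta_1+c_2\eta_2)-\tfrac43(\eta_1^2+\eta_2^2)\big\rangle,\qquad (c_1,c_2)=e\,(h,z)+\frac{P\hat g}\Theta\,(1,-1).
$$
The vector $(c_1,c_2)$ has length at most $\gamma/5+\sqrt2\,\gamma/6\le1/4$. Completing the squares gives $(\delta-1)\mathcal R\le1/16$.

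For $\Theta=1$ we have
$$
\eta_1'+z(2-F)\eta_1=-X',\qquad -\eta_2'+h(2-F)\eta_2=X'.
$$
Multiplication by $2n\eta_i$ gives
$$
\|\eta_i\|\le\frac{\|X'\|}{(1-\sup|\hat g|)(1-\gamma/10)}\le\frac98\|X'\|.
$$
In this case, therefore, $(\delta-1)\mathcal R\le0.46\,\delta\|X'\|$ as well.

**The local part.** By (13),
$$
\mathcal B_\Theta\ge\langle[\Phi-(1-\vartheta)w]X^2\rangle+2\langle\zeta XX'\rangle-(\delta-1)\mathcal R,
$$
and the middle term is at least $-1.04\,\delta\|X'\|$.

For $\delta\le2$ the square bracket exceeds $3/\delta-\delta/2-1/12>0$.

For $\delta\ge2$ the bracket equals $\Phi$, whose oscillation is at most $2\gamma(\delta-2)/15\le0.0254$. Since $\langle\Phi\rangle\ge0$, the first term is at least $-0.0254$. Alternatively, (7) allows us to write $\rho(\Phi-\langle\Phi\rangle)=(\rho\zeta_1)'$ with $|\zeta_1|\le7\times0.0254\le0.09\,\delta$. The first term is then at least $-0.18\,\delta\|X'\|$.

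Both bounds in (15) follow.

### D. Positivity on the imaginary axis

Let $k>0$ and $\lambda=i\omega$ with $\omega\ge0$; negative $\omega$ follows by conjugation. Write $\mu_i=\alpha_i+i\beta_i$ and define
$$
r=\delta\alpha_1,\qquad N_1=1+2r,\qquad N_2=1+2\alpha_2,\qquad B=2\delta\beta_1,\qquad \theta=B^2/N_1^2.
$$
The equations for $\mu_i$ give $\omega=\beta_1N_1=\beta_2N_2$ and
$$
N_1^2-1=4\delta^2\Big(k^2+\frac{\omega^2}{N_1^2}\Big),\qquad N_2^2-1=4\Big(k^2+\frac{\omega^2}{N_2^2}\Big).
$$
Hence $N_2\le N_1$. Also $N_1^2\ge\delta(N_2^2-1)$: either $N_1^2\ge\delta N_2^2$, or the inequality follows by comparing the two right sides. Consequently
$$
\begin{gathered}
\theta\le1-N_1^{-2},\qquad \alpha_2\le r,\qquad \beta_2^2\le\alpha_2(1+\alpha_2),\\
\beta_2\ge2\sqrt\theta\,\alpha_2(1+\alpha_2)/N_2 .
\end{gathered} \tag{16}
$$

We distinguish two cases and choose constants as follows.

| Case | $\Theta$ | $\epsilon_1$ | $\epsilon_2$ |
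|---|---|---|---|
| I: $r\le1/6$ | $1$ | $1/4$ | $1/2$ |
| II: $r>1/6$ | $1+\alpha_2$ | $1/(2\Theta)$ | $(1+3\alpha_2)/(4\Theta)$ |

In both cases $\epsilon_1+\epsilon_2=3/4$. Set
$$
\chi=\frac{\sqrt\theta}\Theta,\qquad T=k^2+\frac{\chi\omega}\delta,\qquad \sigma=\frac{\sqrt{1+\chi^2}\,|k^2-\mu_1^2|}{\Theta\,|1+2\mu_2|}.
$$
We show that $\operatorname{Re}[(1-i\chi)\mathfrak a(\xi,\xi)]>0$ whenever $\|\xi\|=1$.

**1. Size of the coupling.** The equations for $\mu_i$ imply
$$
d(1+\mu_1+\mu_2)=(\delta-1)(k^2-\mu_1^2),\qquad d(1+\delta\mu_1+\delta\mu_2)=(\delta-1)(k^2-\mu_2^2), \tag{17}
$$
and, on the imaginary axis,
$$
k^2-\mu_1^2=\frac{r(1-iB)}{\delta^2},\qquad k^2-\mu_2^2=\alpha_2(1-2i\beta_2).
$$
The first relation in (17) gives
$$
\sqrt{1+\chi^2}\,|J|\le2(\delta-1)\Theta\sigma(1+S).
$$

Since $|1+2\mu_2|^4\ge1+16\omega^2$ and $B^2=2\delta\sqrt\theta\,\omega$, the Cauchy–Schwarz inequality gives
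$$
1+B^2\le\sqrt{1+\delta^2\theta/4}\;|1+2\mu_2|^2\le(1+0.7\theta)\,|1+2\mu_2|^2.
$$
Therefore
$$
\delta^2\Theta\sigma\le r\sqrt{(1+\theta)(1+0.7\theta)}\le r(1+\theta). \tag{18}
$$

We also have $\delta^2k^2=r+r^2-\theta N_1^2/4$ and $\delta\chi\omega=\theta N_1^2/(2\Theta)$. It follows that
$$
\delta^2\Theta T\ge(1+\theta)(r+r^2)+\frac\theta4,\qquad \alpha_1+\chi\beta_1\ge\frac{r(1+\theta)}{\delta\Theta}\ge\delta\sigma. \tag{19}
$$

**2. The terms in $\eta$ and $q$.** Use $\bar\xi q=|q|^2+\bar\eta q$, Eq. (12) and $K\ge3w/4$. The terms of $\operatorname{Re}[(1-i\chi)\mathfrak a(\xi,\xi)]$ that contain $w$ are then at least
$$
\Big\langle w\Big[H-\frac{\chi^2}{4\epsilon_1}|\xi'|^2\Big]\Big\rangle,\qquad H=\epsilon_2|\eta|^2+\chi\operatorname{Im}(\mu_2\bar\eta q)+(\alpha_2+\chi\beta_2)|q|^2 .
$$
By (16), $|\mu_2|^2\le\alpha_2N_2$. In both cases (16) also gives
$$
\frac{\chi^2|\mu_2|^2}4\le\frac{\chi\beta_2N_2^2}{8\Theta(1+\alpha_2)}\le\frac23\epsilon_2\chi\beta_2,\qquad \frac{\chi\beta_2}3\ge\frac{\chi^2\alpha_2}2 .
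$$
Thus $H$ is positive definite. Minimizing it subject to $\eta+q=\xi$ yields
$$
H\ge\frac{\epsilon_2(\alpha_2+\chi\beta_2)-\chi^2|\mu_2|^2/4}{\epsilon_2+\alpha_2}\,|\xi|^2\ge\frac{\sqrt{1+\chi^2}\,\alpha_2}{1+\alpha_2/\epsilon_2}\,|\xi|^2. \tag{20}
$$

We next compare this coefficient with $\vartheta\sigma$. We have
$$
\frac{|1-2i\beta_2|}{|1+2\mu_2|}\le\frac{N_2}{\sqrt{2N_2^2-1}},\qquad \vartheta\,\frac{|1+\mu_1+\mu_2|}{|1+\delta\mu_1+\delta\mu_2|}\le\vartheta\,\frac{1+\alpha_2}{1+\delta\alpha_2}\le\frac{1+\alpha_2}{N_2}.
$$
Together with (17), these give
$$
\vartheta\sigma\le\frac{\sqrt{1+\chi^2}\,\alpha_2(1+\alpha_2)}{\Theta\sqrt{1+8\alpha_2+8\alpha_2^2}}.
$$
Hence (20) implies $H\ge\vartheta\sigma|\xi|^2$, provided that
$$
(1+\alpha_2)^2(1+\alpha_2/\epsilon_2)^2\le\Theta^2(1+8\alpha_2+8\alpha_2^2).
$$
In Case I this reduces to $5\alpha_2+12\alpha_2^2+4\alpha_2^3\le2$, which holds for $\alpha_2\le1/6$. In Case II it follows from
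$$
(1+3\alpha_2)^2(1+8\alpha_2+8\alpha_2^2)-(1+7\alpha_2+4\alpha_2^2)^2=8\alpha_2^2+64\alpha_2^3+56\alpha_2^4\ge0 .
$$

**3. Conclusion.** Take $X=|\xi|$. Then $|X'|\le|\xi'|$. Since $\Theta-1\le\alpha_2$, the integral forms of (8) give $|q|\le q_\Theta$ and $|m|\le m_\Theta$. Steps 1 and 2, with $w\le1$, yield
$$
\operatorname{Re}[(1-i\chi)\mathfrak a(\xi,\xi)]\ge A\|X'\|^2+T-\sigma+\sigma\mathcal B_\Theta,\qquad A=1-\frac{\chi^2}{4\epsilon_1}. \tag{21}
$$

In Case I we have $A=1-\theta$ and $\theta\le7/16$. By the second bound in (15), the right side of (21) is at least $T-\sigma-(0.85\,\delta\sigma)^2/A$. After multiplication by $\delta^2/(1+\theta)$, Eqs. (18) and (19) bound this below by
$$
r^2+\frac\theta8-\frac34r^2\Big(1+\frac{1.7\,\theta}{1-\theta}\Big)\ge\frac{r^2}4>0. \tag{22}
$$

In Case II we have $\Theta A\ge1-\theta/2$. By the first bound in (15), the right side of (21) is at least $T-1.1\sigma-(0.52\,\delta\sigma)^2/A$. Multiply by $\delta^2\Theta/(1+\theta)$ and use $(1+0.7\theta)/(1-\theta/2)\le1+2.4\theta$. The resulting lower bound is
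$$
(0.729-0.651\,\theta)\,r^2-\frac r{10}+\frac\theta8 .
$$
This expression is affine in $\theta$. At $\theta=0$ it is positive because $r>1/6$. At $\theta=1$ it is a positive quadratic in $r$, since its discriminant is negative. It is therefore positive for $0\le\theta\le1$.

We conclude that $L_k$ has no eigenvalue on the imaginary axis for any $k>0$.

## IV. Coefficients of the Kuramoto–Sivashinsky Equation

We return to the full range $1\le\delta\le5/2$. Near $(\lambda,k^2)=(0,0)$, take the roots $\mu_i$ that vanish at the origin. The form (11) is then analytic in $(\lambda,k^2)$, and
$$
\mu_1\simeq\lambda+\delta k^2,\qquad \mu_2\simeq\lambda+k^2,\qquad d\simeq(\delta-1)k^2.
$$
At the origin, constants are null vectors in both arguments of the form. By (12) and the Poincaré inequality, the form is coercive on functions of zero mean.

Lyapunov–Schmidt reduction and (13) give the scalar equation
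$$
\lambda M+k^2\langle\Phi\rangle+O(|\lambda|^2+k^4)=0,\qquad M=\langle1/\delta+2h+w\rangle>0 .
$$
It has a unique small root $\lambda(k)$, which is real and analytic in $k^2$. The corresponding null vector satisfies $\xi_k\to1$ in $H^1(\rho)$, and
$$
\nu=\frac{1-\delta+3/\delta+(\delta-2)\langle(1-2F)\hat g\rangle}{\langle1/\delta+2h+w\rangle}. \tag{23}
$$
As a check, (13) and (23) give $\nu=1-\frac23(\delta-1)+o(\delta-1)$. In the present units this is the first-order result of Ref. [4].

When $\lambda(k)>-k^2$, this root is an eigenvalue of $L_k$. To verify this, reconstruct $j$, $u$, $v$ and $f=(\mu_1-\partial)j$ from $\xi_k$ as in Sec. III A. Equation (9) shows that $\xi_k\in H^2(\rho)$, so $\xi_k$ and $\xi_k'$ are $O(\rho^{-1/2})$. The four reconstructed functions therefore decay exponentially at $+\infty$. Since $(1-\mu_0)/2\le0.06$, they are $O(e^{|x|/10})$ at $-\infty$.

Equation (9) states that $a(f/R-2v/b+u/a)$ is a multiple of $e^{-(1/\delta+\mu_1)x}$. The growth bound forces this multiple to vanish, so $(u,v)$ solves (2). Every mode of (2) that does not decay at $-\infty$ grows at least as fast as $e^{|x|/\delta}$. Hence $(u,v)$ decays there too. This proves the instability assertion of the theorem.

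Now suppose that $\nu=0$, so that $2.293<\delta<2.309$ by Sec. V. At $\lambda=0$ and small $k$ we have $\chi=\theta=0$ and $r=\delta^2k^2+O(k^4)$. The bound (22) gives
$$
\mathfrak a_{0,k}(\xi_k,\xi_k)\ge\tfrac14\delta^2k^4(1+o(1)).
$$
On the other hand,
$$
0=\mathfrak a_{\lambda(k),k}(\xi_k,\xi_k)=\mathfrak a_{0,k}(\xi_k,\xi_k)+\lambda(k)(M+o(1)).
$$
Thus $\kappa\ge\delta^2/(4M)$. Equation (6) gives $\langle2h\rangle=1+\langle\hat g\rangle$, so $M\le2.2$. Therefore $\kappa>1/2$, which is part 3 of the theorem.

## V. Critical Diffusion Ratio

We first locate the sign change of $\nu$. By (14), $\Phi>0$ for $\delta\le2$. For $\delta\ge2$,
$$
1-\delta+\frac3\delta-\frac{(\delta-2)\gamma}{12}\le\langle\Phi\rangle\le1-\delta+\frac3\delta+\frac{(\delta-2)\gamma}{20}.
$$
Both bounds decrease on $[2,5/2]$. The lower one exceeds $0.0015$ at $\delta=2.293$. The upper one is below $-0.0009$ at $\delta=2.309$. This proves part 2.

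It remains to prove stability. If $\nu\ge0$, then $\delta<2.309<7/3$, so the estimates of Sec. III apply.

The limiting operators at $x=\pm\infty$ are triangular. Inspection of their symbols shows that the spectrum of $L_k$ in $\operatorname{Re}\lambda>-k^2$ consists of isolated eigenvalues of finite multiplicity [16]. These depend continuously on $k$ [13]. By the usual $L^2$ energy estimate, those with $\operatorname{Re}\lambda\ge0$ lie in a bounded set, and there are none for large $k$.

Section III D shows that no eigenvalue reaches the imaginary axis as $k$ decreases through $(0,\infty)$. Hence there are none in $\operatorname{Re}\lambda\ge0$ for any $k>0$. Finally, a point of the spectrum of $L_0$ with positive real part would be an isolated eigenvalue and would persist for small $k$. This completes the proof of the theorem.

Earlier estimates of the critical ratio are widely spread. Horváth et al. [3] obtained about 2.9 by simulation and 2 from a thin-reaction-zone theory. Zhang and Falle [17] found about 2.0. Milton and Scott [18] found 2.366 from eikonal theory and about 2.25 by simulation. All of these lie outside the interval $(2.293,2.309)$. The value $2.300$ of Ref. [4] lies inside it.

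## VI. Summary and Discussion

For $1\le\delta\le5/2$, the sign of $\nu$ decides the spectral stability of the pushed cubic autocatalysis front against all transverse wavenumbers. Only $k^2$ enters the argument. The stability result therefore holds in strips of every width and in any number of transverse dimensions.

At threshold, no other mode with $k\neq0$ is neutral or growing, and the fourth-order term of the Kuramoto–Sivashinsky equation is dissipative. These facts were not proved in the reduction of Ref. [4].

Several questions remain. We have confined the zeros of $\nu$ to an interval of length $0.016$, but we have not proved that there is exactly one. The criterion in part 1 of the theorem holds inside that interval regardless. The stability established here is spectral, and nonlinear stability is not treated. Our estimates also do not cover $\delta<1$, or the large ratios at which biscale chaos is observed.

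## Appendix: Bounds on the Front Profile

The profile satisfies $\delta a''+a'=R$ and $b''+b'=-R$. Integration gives
$$
a'>0,\qquad b'<0,\qquad bz=\int_x^\infty R,\qquad \delta a'+a+bz=1.
$$
Thus $p>0$ and $0<h<1$. At $+\infty$ we have $p\to0$. For a pushed front $z$ decays exponentially, so $b$ is comparable to $e^{-x}$.

At $-\infty$ the front lies on the one-dimensional unstable manifold of $(0,1)$. It is analytic in $e^{\mu_0x}$, where $\delta\mu_0^2+\mu_0=\Lambda$. The ratios used below therefore have limits at $-\infty$, and their derivatives tend to zero there.

### Preliminary inequalities

Differentiating $p'=\Lambda b^2/\delta-p/\delta-p^2$ gives $p''+(2p+1/\delta)p'<0$. Hence $p'<0$.

The function $W=(1-b)/a$ satisfies $W'=1+\delta p-(1+p)W$. It is thus a weighted average over $(-\infty,x)$ of the nonincreasing function $(1+\delta p)/(1+p)$. It follows that $W$ is nonincreasing and $W\le\delta$. In particular, $\delta a+b\ge1$, and $U=\Lambda/W$ is nondecreasing from $\mu_0(1+\mu_0)$ to $\Lambda$.

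With $I=\exp(-2\int_x^\infty b)$, direct differentiation gives
$$
[I\,b(z-b)]'=I\,b^2(1-b)(2-U).
$$
The bracket vanishes at both ends and $U$ is monotone. Therefore $h\le1-b$, $\mu_0\le1$ and $\Lambda\ge2$.

For $\delta=1$ this gives $\Lambda=2$ and $h=a=1-b$, so $E=F=0$ and we may take $w=1$. From now on $\delta>1$.

Put $\Xi=\Lambda a/h$. Then $\Xi\ge U\ge2\Lambda/(1+\delta)$. The limits of $\Xi$ are $1+\mu_0\le\Lambda$ at $-\infty$ and $\Lambda$ at $+\infty$. Moreover,
$$
\frac{\Xi'}\Xi=p-b\,\Xi+z,\qquad \frac zb=\frac1{b^2}\int_x^\infty\Xi\,hb^2\in\big[\tfrac12\inf\Xi,\ \tfrac12\sup\Xi\big].
$$
At a maximum of $\Xi$ exceeding $\Lambda$ we would have $p\ge z$ and $z>1-a$. This contradicts
$$
1-a=\delta ap+bz\ge(\delta a+b)z\ge z.
$$
Hence $\Xi\le\Lambda$. Since $2-F=b\,\Xi/z$, we obtain $1-\delta\le F\le6/7$. In particular, $Z>0$ and $E(+\infty)=0$.

### Bounds on $E$ and $F$

Define $C<1$ by $p'=-ph(1-C)$. This function is bounded, because $-p'/p\le p+1/\delta$. Differentiate the relations
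$$
R/b=hz(2-F),\qquad hE=p-Z,\qquad R/(\delta a')=p+1/\delta-h(1-C).
$$
The results are
$$
\begin{aligned}
&F'=(2-F)h(F-E),\\
&E'+[2Z+h(1-C)]E+z(E-F)=ZC,\\
&C'+\Gamma C=\gamma-zF,
\end{aligned} \tag{A1}
$$
where
$$
\Gamma=3Z+2hE+1/\delta+hC=Z+p+h+R/(\delta a').
$$

Let $M_+=\sup E\ge0$ and $M_-=\inf E\le0$. Since $F$ is bounded, the first equation in (A1) forces $M_-\le F\le M_+$.

A nonzero extremum of $E$ is attained at a finite point or at $-\infty$, and $E'=0$ there. The second equation then gives
$$
M_+\le\frac{ZC}{2Z+h(1-C)}\le\frac C2 \tag{A2}
$$
at a positive maximum, and $M_-\ge C/2$ at a negative minimum. Hence $F\le M_+\le1/2$, and so $\Gamma\ge\max(1/2,\,1+M_-)$.

Suppose that $M_+>\gamma$. The third equation gives $C\ge-2(M_+-\gamma)$, so $M_-\ge\gamma-M_+$. It follows that $\Gamma\ge1/2+\gamma$ and $\gamma-zF\le M_+$. Then $\sup C<2M_+$, which contradicts (A2).

Thus $M_+\le\gamma$. The same equations now give successively $C\ge0$, $M_-=0$, $\Gamma\ge1$, $C\le\gamma$ and $M_+\le\gamma/2$.

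To sharpen the last bound, take $\bar C=\gamma/(1+2z)$. Then
$$
\bar C'+(3Z+1/\delta+h\bar C)\bar C-\gamma+zF=\frac{z\bar C}{1+2z}\Big\{3(1-\gamma)-F\Big[5+4z-\frac{(1+2z)^2}\gamma\Big]\Big\}.
$$
The square bracket is at most $5-1/\gamma$. The right side is therefore nonnegative when $F\le\gamma/2$ and $\gamma\le3/5$. Since $E\ge0$, comparison with the third equation in (A1) gives $C\le\bar C$.

Inserting this bound and $Z\le z$ in (A2), we find
$$
M_+\le\sup_{0\le z\le1}\frac{\gamma z}{2z^2+(3+\gamma)z+1-\gamma}\le\frac\gamma5 .
$$
The last step uses $(2-\gamma)^2<8(1-\gamma)$. This proves (3).

### Construction of $w$

We have $S'=h(pC-hE)$. With $w=S-g$, Eq. (4) becomes
$$
g'=(w+2h)g+h\,[pC+(w-h)E].
$$
In the strip $-\gamma/6\le g\le\gamma/10$ we have $0.22\le w\le1$. Also, $0\le pC\le\gamma/3$.

On the upper boundary of the strip,
$$
g'\ge(w+2h)\frac\gamma{10}-\frac{h\gamma}5\ge0.
$$
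On the lower boundary, using $h(w-h)\le w/4$,
$$
g'\le-(w+2h)\frac\gamma6+\frac{h\gamma}3+\frac{w\gamma}{20}\le0.
$$
The strip is therefore invariant as $x$ decreases. Starting solutions in it at points tending to $+\infty$ and passing to a limit gives a solution on the whole line.

The term $h[pC+(w-h)E]$ tends to zero at both ends, while $w+2h\ge0.22$. Hence $g(\pm\infty)=0$, and (5) is proved.
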